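\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ML}{\mathcal{ML}}

\begin{document}

\title{Convexity of length functions along geodesics of Thurston's metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove that any two points in the Teichm\"uller space of a finite area hyperbolic surface are joined by a geodesic of Thurston's metric along which all length functions are convex, the parameter being the exponential of arc length. In particular, out-going balls are weakly convex.
\end{abstract}

\section{Introduction}

Let $S$ be an oriented surface of finite type and negative Euler characteristic, other than the thrice punctured sphere. Let $\cT(S)$ be its Teichm\"uller space of marked complete hyperbolic structures of finite area. By a \emph{curve} we mean a free homotopy class of loops, not necessarily simple, which cannot be homotoped to a point or into a cusp. Each curve $\gamma$ has a length function $\ell_\gamma:\cT(S)\to\R_+$. \emph{Thurston's metric} \cite{Thurston} is the asymmetric distance
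\begin{equation}\label{eq:metric}
d(X,Y)=\log\ \sup_{\gamma\text{ simple}}\ \frac{\ell_\gamma(Y)}{\ell_\gamma(X)}.
\end{equation}
Suppose that $X\neq Y$ and write $d(X,Y)=\log K$. A \emph{geodesic} from $X$ to $Y$ is a map $Z:[1,K]\to\cT(S)$ with $Z(1)=X$, $Z(K)=Y$ and
\begin{equation}\label{eq:geodesic}
d(Z(s),Z(s'))=\log(s'/s)\qquad\text{whenever } s\le s'.
\end{equation}
Thus arc length is $\log s$.

Thurston showed that geodesics always exist. They are far from unique, and two geodesics with the same endpoints can be arbitrarily far apart \cite{LRT}. This raises the problem of finding well behaved ones; see \cite{LRT} and the problem list \cite{Su}. Here we treat the convexity side of this problem. Can any two points be joined by a geodesic along which the length functions are convex? Failing that, is there a geodesic along which no curve becomes longer than it is at the worse of the two endpoints? As far as we know, neither question has been answered. We prove:

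\begin{theorem}\label{thm:main}
Any two distinct points of $\cT(S)$ are joined by a geodesic $Z$ of Thurston's metric such that the function $s\mapsto\ell_\gamma(Z(s))$ is convex for every curve $\gamma$.
\end{theorem}

A subset of $\cT(S)$ is \emph{weakly convex} if any two of its points are joined by some geodesic contained in it.

\begin{cor}\label{cor:balls}
The out-going balls $\{Z: d(W,Z)\le r\}$ and the sublevel sets $\{Z:\ell_\gamma(Z)\le L\}$ are weakly convex, and so is any intersection of such sets.
\end{cor}

The parameter $s$ in Theorem \ref{thm:main} cannot be replaced by arc length. In fact it is the only parameter that works in general.

\begin{prop}\label{prop:sharp}
Let $S$ be the once punctured torus, let $K>1$, and let $\phi:[0,1]\to[1,K]$ be an increasing homeomorphism. Suppose that whenever $d(X,Y)=\log K$ there is a geodesic $Z$ from $X$ to $Y$ for which all the functions $\ell_\gamma\circ Z\circ\phi$ are convex. Then $\phi$ is affine.
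\end{prop}

Length functions are convex along earthquake paths by Kerckhoff \cite{Kerckhoff} and along Weil--Petersson geodesics by Wolpert \cite{Wolpert}. Along Teichm\"uller geodesics they are quasi-convex up to a multiplicative constant by Lenzhen and Rafi \cite{LR}, but the analogue of Corollary \ref{cor:balls} for Teichm\"uller balls is false by Fortier Bourque and Rafi \cite{FBR}. The closest analogue of our result is due to Qing and Rafi \cite{QR}. They construct geodesics for the Lipschitz metric on Outer space along which every length is bounded by the larger of its values at the endpoints.

Our main tool is the theorem of Bestvina, Bromberg, Fujiwara and Souto \cite{BBFS} that length functions are convex in shearing coordinates. It was extended to arbitrary maximal laminations by Th\'eret \cite{Theret}; see also \cite{MV}, and \cite{Gupta} for Hitchin representations. It implies convexity along a single stretch line. However, two points rarely lie on a common stretch line. Thurston's geodesics are concatenations of stretch segments which are straight in different coordinate systems, and the theorem says nothing about the corners. Pan and Wolf \cite{PW} have constructed canonical geodesics by means of harmonic maps. We make no claim about those, nor about the uniqueness of ours.

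To prove Theorem \ref{thm:main} we use all shearing coordinates at once. A set defined by upper bounds on lengths is convex in every one of them, while the length of any given simple curve is linear in some of them. As a result, one can choose a midpoint between two surfaces at which all lengths are at most their averages, and the length of one prescribed lamination is at least its average. At each time we prescribe the lamination which is most stretched towards $Y$. This prescription depends on the path, so the path is found as a fixed point.

The argument involves no constants depending on $S$, and it extends to surfaces of infinite type, where we know of no earlier construction of geodesics in this generality. The definitions are in section \ref{sec:infinite}.

\begin{theorem}\label{thm:infinite}
Let $\Sigma$ be a surface of infinite type and let $X,Y\in\cT(\Sigma)$ satisfy $0<d(X,Y)<\infty$. Then there is a geodesic $Z$ from $X$ to $Y$ such that $s\mapsto\ell_\gamma(Z(s))$ is convex for every curve $\gamma$.
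\end{theorem}

Section \ref{sec:preli} states the results that we quote. In section \ref{sec:geodesics} we derive Theorem \ref{thm:main} from Proposition \ref{prop:path}, which carries the technical weight of the paper, and we prove Corollary \ref{cor:balls} and Proposition \ref{prop:sharp}. Section \ref{sec:infinite} deals with infinite type. In section \ref{sec:midpoints} we study the sets of admissible midpoints, and in section \ref{sec:final} we prove Proposition \ref{prop:path}.

\section{Lengths, laminations and other tools}\label{sec:preli}

Let $\ML$ be the space of compactly supported measured laminations on $S$. Weighted simple curves are dense in $\ML$, and its projectivization is compact. We will use the following standard facts.

\begin{itemize}
\item[(L1)] Length extends to a continuous function $(\mu,Z)\mapsto\ell_\mu(Z)$ on $\ML\times\cT(S)$, homogeneous in $\mu$ and smooth in $Z$. The differential $d\ell_\mu(Z)$ is continuous in $(\mu,Z)$ \cite{Kerckhoff2}. If $\mu$ and $\mu'$ are supported on a common geodesic lamination, then $\ell_{\mu+\mu'}=\ell_\mu+\ell_{\mu'}$.

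\item[(L2)] For fixed $Z$ and $Z'$ the ratios $\ell_\gamma(Z')/\ell_\gamma(Z)$ are bounded independently of $\gamma$. They tend to $1$, uniformly in $\gamma$, as $Z'\to Z$. The sum of the lengths of a finite filling collection of curves is a proper function \cite{Kerckhoff}.

\item[(L3)] If $Z\neq Z'$ then $d(Z,Z')>0$. For every nonzero tangent vector $v$ to $\cT(S)$ there is a simple curve $\gamma$ with $d\ell_\gamma(v)>0$ \cite[Theorems 3.1, 5.1 and 8.5]{Thurston}.
\end{itemize}

Let $\lambda$ be a maximal geodesic lamination with finitely many leaves, which are allowed to exit the cusps. The shearing coordinates of $\lambda$ are a diffeomorphism from $\cT(S)$ onto an open convex subset of a vector space \cite{Bonahon}. We call this map the \emph{chart} of $\lambda$. Every simple closed geodesic is a leaf of some such $\lambda$.

\begin{theorem}[{\cite[Theorem 1.3 and Lemma 3.2]{BBFS}}]\label{thm:BBFS}
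In the chart of $\lambda$ the function $\ell_\gamma$ is convex for every curve $\gamma$, and it is linear if $\gamma$ is a closed leaf of $\lambda$.
\end{theorem}

For a positive function $u$ on the set of curves, put
$$C(u)=\{Z\in\cT(S):\ \ell_\gamma(Z)\le u(\gamma)\text{ for every curve }\gamma\}.$$
This set is compact by (L2). By Theorem \ref{thm:BBFS} it is convex in every chart.

A \emph{subsurface} $R\subset S$ is either $S$ itself or a connected subsurface of negative Euler characteristic bounded by simple curves. Let $\ML(R)$ be the closed cone of measured laminations supported in $R$, boundary included. Weighted multicurves in $R$ are dense in it. Define
$$L_R(Z,Y)=\max_{0\ne\mu\in\ML(R)}\frac{\ell_\mu(Y)}{\ell_\mu(Z)}.$$
This is a continuous function of $Z$ and $Y$, and it equals the supremum of the same ratio over the simple curves in $R$. In particular $L_S=e^d$. We call $\mu$ \emph{extremal} for $(Z,Y)$ if it attains the maximum.

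\begin{theorem}[Thurston; Gu\'eritaud--Kassel]\label{thm:stretch}
If $L_R(Z,Y)>1$, then all the measured laminations which are extremal for $(Z,Y)$ are supported on one geodesic lamination.
\end{theorem}

For $R=S$ this is \cite[Theorem 8.2]{Thurston}, and that is the only case needed for Theorem \ref{thm:main}. In general, the lamination is the stretch locus of the optimal Lipschitz maps which are equivariant for the two actions of $\pi_1(R)$ on $\mathbb H^2$; see \cite[Theorem 1.3, Corollary 1.12 and \S9]{GK}.

Finally, recall Kakutani's theorem \cite{Kakutani}. Let $D$ be a nonempty compact convex subset of a Euclidean space. Let $\Psi$ assign to each point of $D$ a nonempty convex subset of $D$, and suppose that its graph is closed. Then $x\in\Psi(x)$ for some $x\in D$.

\section{Convex geodesics}\label{sec:geodesics}

Call a map $Z$ from an interval to Teichm\"uller space \emph{convex} if $\ell_\gamma\circ Z$ is convex for every curve $\gamma$. Convex paths are easy to find, since a straight segment in any chart is one. The difficulty is to bound lengths from below at the same time.

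\subsection{Convex paths with a lower bound}

\begin{prop}\label{prop:path}
Let $R\subset S$ be a subsurface, let $X,Y\in\cT(S)$, and let $K>1$ satisfy $L_R(X,Y)\le K$. Then there is a continuous convex path $Z:[1,K]\to\cT(S)$ from $X$ to $Y$ such that
\begin{equation}\label{eq:lower}
\ell_\gamma(Z(s))\ \ge\ \frac sK\,\ell_\gamma(Y)
\end{equation}
for every $s$ and every simple curve $\gamma$ in $R$.
\end{prop}

The proof occupies sections \ref{sec:midpoints} and \ref{sec:final}. The next lemma explains the role of \eqref{eq:lower}.

\begin{lemma}\label{lem:geodesic}
Suppose that $d(X,Y)=\log K>0$. Let $Z$ be a convex map on $[1,K]$ with $Z(1)=X$ and $Z(K)=Y$ which satisfies \eqref{eq:lower} for all simple curves. Then $Z$ is a geodesic.
\end{lemma}

\begin{proof}
Let $\gamma$ be simple, put $f=\ell_\gamma\circ Z$, and let $s<s'$. By \eqref{eq:lower} we have $f(K)\le (K/s)f(s)$. Convexity on $[s,K]$ then gives
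$$f(s')\le\frac{(K-s')f(s)+(s'-s)f(K)}{K-s}\le\frac{s(K-s')+(s'-s)K}{s(K-s)}\,f(s)=\frac{s'}{s}\,f(s).$$
Hence $d(Z(s),Z(s'))\le\log(s'/s)$. Apply this to the three intervals $[1,s]$, $[s,s']$ and $[s',K]$. The upper bounds add up to $\log K=d(X,Y)$, so by the triangle inequality each of them is an equality.
\end{proof}

\subsection{Geodesics and balls}

\noindent{\bf Theorem \ref{thm:main}.} {\em Any two distinct points of $\cT(S)$ are joined by a geodesic $Z$ of Thurston's metric such that the function $s\mapsto\ell_\gamma(Z(s))$ is convex for every curve $\gamma$.}

\begin{proof}
If $X\ne Y$ then $K=e^{d(X,Y)}>1$ by (L3). Apply Proposition \ref{prop:path} with $R=S$, and then Lemma \ref{lem:geodesic}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:balls}]
The ball $\{Z:d(W,Z)\le r\}$ is defined by the inequalities $\ell_\gamma(Z)\le e^r\ell_\gamma(W)$ for $\gamma$ simple. So every set in the statement is defined by upper bounds on lengths. If such bounds hold at the two endpoints of a convex path, they hold along it.
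\end{proof}

\noindent{\bf Remark.} By (L1), the lengths of all measured laminations are convex along these geodesics as well. So is the function $s\mapsto e^{d(W,Z(s))}$ for every $W$, because it is a supremum of convex functions.

\subsection{The parameter is forced}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Let $\alpha$ and $\beta$ be simple curves which meet once, and let $\beta_n$ be the image of $\beta$ under $n$ Dehn twists about $\alpha$. There are Fenchel--Nielsen coordinates $(\ell,\tau)$, with $\ell=\ell_\alpha$, in which
$$\cosh(\ell_{\beta_n}/2)=\coth(\ell/2)\,\cosh\big((\tau+n\ell)/2\big).$$
Put
$$p=\tau+2\log\coth(\ell/2)=\lim_{n\to+\infty}(\ell_{\beta_n}-n\ell).$$
Then $(\ell,p)$ are global coordinates on $\cT(S)$, with image $\R_+\times\R$. The description of $p$ as a limit shows that
\begin{equation}\label{eq:p}
d(Z,Z')\le\log k\ \text{ and }\ \ell(Z')=k\,\ell(Z)\quad\Longrightarrow\quad p(Z')\le k\,p(Z).
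\end{equation}

As $n\to+\infty$ the geodesics $\beta_n$ converge to a lamination $\alpha\cup\delta$, where the leaf $\delta$ spirals onto $\alpha$ from both sides. Complete it to a maximal lamination. Fix $a,b>0$ and let $X$ have coordinates $(a,b)$. Let $Y$ be the result of stretching $X$ by the factor $K$ along this lamination \cite[\S4]{Thurston}. The stretch map is $K$-Lipschitz and multiplies arc length along the leaves by $K$. Hence $d(X,Y)=\log K$ and $\ell(Y)=Ka$.

The curve $\beta_n$ is represented by a long segment of $\delta$ closed up by a short arc across $\alpha$, and the unit tangent vectors at the two ends of the segment become arbitrarily close. In both $X$ and $Y$, therefore, the length of $\beta_n$ differs from that of the segment by $o(1)$. It follows that $p(Y)=Kb$. These stretch lines are studied in detail in \cite{DLRT}.

Let $Z$ be any geodesic from $X$ to $Y$. Comparing $Z(s)$ with both endpoints gives $\ell(Z(s))=sa$. Two applications of \eqref{eq:p} then give $p(Z(s))=sb$. So $Z$ is unique, and
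$$2\cosh\big(\ell_\beta(Z(s))/2\big)=e^{bs/2}+e^{-bs/2}\coth^2(sa/2).$$
For fixed $b$ this implies
$$\lim_{a\to0}\Big(\ell_\beta(Z(s))+4\log(a/2)\Big)=-bs-4\log s.$$

Now apply the hypothesis. The convexity of $\ell_\alpha\circ Z\circ\phi=a\phi$ says that $\phi$ is convex. The convexity of $\ell_\beta\circ Z\circ\phi$ for all $a$ says that $-b\phi-4\log\phi$ is convex. Dividing by $b$ and letting $b\to\infty$, we find that $\phi$ is also concave.
\end{proof}

\section{Surfaces of infinite type}\label{sec:infinite}

Let $\Sigma$ be a connected oriented surface which a locally finite multicurve $\cP$ cuts into infinitely many pairs of pants, some of which may have cusps. Let $\cT(\Sigma)$ be the set of marked structures obtained by gluing hyperbolic pairs of pants along $\cP$. Fenchel--Nielsen coordinates identify it with $(\R_+\times\R)^{\cP}$, and we give it the product topology. Each $\ell_\gamma$ is a continuous function of finitely many coordinates.

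Formula \eqref{eq:metric} defines a function $d$ on pairs of points which satisfies the triangle inequality, although it may now be infinite or fail to be positive. Geodesics are again defined by \eqref{eq:geodesic}. The proof of Lemma \ref{lem:geodesic} applies without change.

\medskip
\noindent{\bf Theorem \ref{thm:infinite}.} {\em Let $\Sigma$ be a surface of infinite type and let $X,Y\in\cT(\Sigma)$ satisfy $0<d(X,Y)<\infty$. Then there is a geodesic $Z$ from $X$ to $Y$ such that $s\mapsto\ell_\gamma(Z(s))$ is convex for every curve $\gamma$.}

\begin{proof}
Write $d(X,Y)=\log K$. Exhaust $\Sigma$ by connected finite unions of pairs of pants $R_1\subset R_2\subset\cdots$, and let $S_n$ be the double of $R_n$. The restrictions of $X$ and $Y$ to $R_n$ double to points $X_n,Y_n\in\cT(S_n)$ with $L_{R_n}(X_n,Y_n)\le K$. Let $Z_n$ be the convex path given by Proposition \ref{prop:path} for the subsurface $R_n\subset S_n$. For every curve $\gamma$ in $R_n$ we have
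$$\ell_\gamma(Z_n(s))\le\max\{\ell_\gamma(X),\ell_\gamma(Y)\},$$
and \eqref{eq:lower} holds if $\gamma$ is simple.

Fix $\alpha\in\cP$. For large $n$ the length and the twist of $\alpha$ in $Z_n(s)$ are defined. The two bounds above keep the length in a compact subset of $\R_+$, independently of $n$ and $s$. The twist is bounded too, because a fixed curve crossing $\alpha$ has bounded length.

Choose a countable dense set $Q\subset[1,K]$ containing $1$ and $K$. After passing to a subsequence, all the coordinates of $Z_n(s)$ converge for every $s\in Q$. This defines $Z:Q\to\cT(\Sigma)$ with values in a compact set. We have $Z(1)=X$ and $Z(K)=Y$, each $\ell_\gamma\circ Z$ is convex on $Q$, and \eqref{eq:lower} holds on $Q$ for all simple curves.

For $s\notin Q$ let $Z(s)$ be an accumulation point of $Z(q)$ as $q\to s$ in $Q$. A convex function on $Q$ has a limit at every point of $(1,K)$. So the extended map is convex and satisfies \eqref{eq:lower}, and Lemma \ref{lem:geodesic} completes the proof.
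\end{proof}

\noindent{\bf Remark.} If $d(Y,X)$ is also finite, then the whole geodesic lies in the length spectrum Teichm\"uller space of $X$, in the sense of \cite{LP}. In infinite type we assert only \eqref{eq:geodesic} and convexity. We do not claim that $\ell_\gamma\circ Z$ is continuous at $s=1$.

\section{Length functions on sets of midpoints}\label{sec:midpoints}

We return to the finite type surface $S$ and to the point $X$ of Proposition \ref{prop:path}. Choose one chart, the \emph{reference chart}, and use it to identify $\cT(S)$ with an open convex subset of a vector space $V$. Tangent and cotangent spaces are then identified with $V$ and $V^*$.

For $\epsilon>0$ and $A,B\in\cT(S)$ define
$$M_\epsilon(A,B)=C(u),\qquad\text{where}\quad u(\gamma)=\frac{\ell_\gamma(A)+\ell_\gamma(B)}2+\epsilon\,\ell_\gamma(X).$$
This set is compact and is convex in every chart. By Theorem \ref{thm:BBFS} it contains the midpoint of $A$ and $B$ in every chart. The term involving $\epsilon$ is there only for the sake of the following lemma.

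\begin{lemma}\label{lem:closed}
Suppose that $A_n\to A$, $B_n\to B$ and $Z_n\to Z$ in $\cT(S)$, and that $\xi_n\to\xi$ in $V^*$. If $Z_n$ is a maximum point of $\xi_n$ on $M_\epsilon(A_n,B_n)$ for every $n$, then $Z$ is a maximum point of $\xi$ on $M_\epsilon(A,B)$.
\end{lemma}

\begin{proof}
The defining inequalities pass to the limit, so $Z\in M_\epsilon(A,B)$. Let $W\in M_\epsilon(A,B)$ and $0<\theta<1$. In the reference chart put
$$W_\theta=(1-\theta)W+\theta\,\frac{A+B}2.$$
By Theorem \ref{thm:BBFS} we have $W_\theta\in M_{(1-\theta)\epsilon}(A,B)$. By (L2), the quotients $(\ell_\gamma(A_n)-\ell_\gamma(A))/\ell_\gamma(X)$ tend to $0$ uniformly in $\gamma$, and the same holds for $B_n$. Hence $W_\theta\in M_\epsilon(A_n,B_n)$ for large $n$, and so $\xi_n(W_\theta)\le\xi_n(Z_n)$. Letting $n\to\infty$ and then $\theta\to0$ gives $\xi(W)\le\xi(Z)$.
\end{proof}

A convex function on a convex set may have many local maxima, so a first order condition for a maximum usually gives little information. For the length of a measured lamination the situation is better, because the chart can be changed without destroying the convexity of the set.

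\begin{lemma}\label{lem:saturate}
Let $\mu\in\ML$ and $Z\in M_\epsilon(A,B)$. Suppose that $Z$ is a maximum point on $M_\epsilon(A,B)$ of the linear form $\xi=d\ell_\mu(Z)\in V^*$. Then
$$\ell_\mu(Z)\ \ge\ \frac{\ell_\mu(A)+\ell_\mu(B)}2.$$
\end{lemma}

\begin{proof}
Choose weighted simple curves $\mu_n\to\mu$. Let $\lambda_n$ be a maximal lamination with finitely many leaves which contains the support of $\mu_n$. Working in the chart of $\lambda_n$, let $W_n$ be the midpoint of $A$ and $B$, and let $c_n:[0,1]\to\cT(S)$ be the affinely parametrized segment from $Z$ to $W_n$. Let $v_n\in V$ be the velocity of $c_n$ at $0$. We record three properties of $v_n$.

First, $c_n$ lies in $M_\epsilon(A,B)$, since this set contains $Z$ and $W_n$ and is convex in the chart of $\lambda_n$. In the reference chart $c_n$ is a smooth path with $\xi(c_n(t))\le\xi(c_n(0))$. Therefore
\begin{equation}\label{eq:normal}
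d\ell_\mu(v_n)=\xi(v_n)\le0.
\end{equation}

Second, $\ell_{\mu_n}$ is linear in the chart of $\lambda_n$, so
\begin{equation}\label{eq:linear}
d\ell_{\mu_n}(v_n)=\ell_{\mu_n}(W_n)-\ell_{\mu_n}(Z)=\frac{\ell_{\mu_n}(A)+\ell_{\mu_n}(B)}2-\ell_{\mu_n}(Z).
\end{equation}

Third, the sequence $v_n$ is bounded. Indeed, every $\ell_\gamma$ is convex along $c_n$, so
$$d\ell_\gamma(v_n)\le\ell_\gamma(W_n)-\ell_\gamma(Z)\le\frac{\ell_\gamma(A)+\ell_\gamma(B)}2,$$
and the right side does not depend on $n$. If $\|v_n\|\to\infty$ along a subsequence, then any accumulation point $v$ of the corresponding unit vectors $v_n/\|v_n\|$ satisfies $d\ell_\gamma(v)\le0$ for all $\gamma$. This contradicts (L3).

By (L1) we have $d\ell_{\mu_n}(Z)\to d\ell_\mu(Z)$. Since $v_n$ is bounded, the left sides of \eqref{eq:normal} and \eqref{eq:linear} differ by $o(1)$. The lemma follows on letting $n\to\infty$ in \eqref{eq:linear}.
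\end{proof}

\section{Proof of Proposition \ref{prop:path}}\label{sec:final}

Here is the statement once more.

\medskip
\noindent{\bf Proposition \ref{prop:path}.} {\em Let $R\subset S$ be a subsurface, let $X,Y\in\cT(S)$, and let $K>1$ satisfy $L_R(X,Y)\le K$. Then there is a continuous convex path $Z:[1,K]\to\cT(S)$ from $X$ to $Y$ such that $\ell_\gamma(Z(s))\ge(s/K)\,\ell_\gamma(Y)$ for every $s$ and every simple curve $\gamma$ in $R$.}
\medskip

We keep the reference chart of section \ref{sec:midpoints}. It is convenient to use the parameter $t\in[0,1]$ given by $s=1+t(K-1)$, so that $s/K=(1-t)/K+t$. We first construct a discrete version of the path and then pass to a limit.

\subsection{Extremal covectors}

For $Z\in\cT(S)$ let $E(Z)$ be the set of those $\mu\in\ML(R)$ which are extremal for $(Z,Y)$ and satisfy $\ell_\mu(Z)=1$. It is nonempty and compact. Let $\Xi(Z)\subset V^*$ be the convex hull of
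$$\{d\ell_\mu(Z):\mu\in E(Z)\}.$$

\begin{lemma}\label{lem:Xi}
The sets $\Xi(Z)$ are bounded uniformly for $Z$ in a compact set, and the graph of $\Xi$ is closed. If $L_R(Z,Y)>1$, then every element of $\Xi(Z)$ equals $d\ell_\mu(Z)$ for some $\mu\in E(Z)$.
\end{lemma}

\begin{proof}
The pairs $(Z,\mu)$ with $Z$ in a compact set and $\ell_\mu(Z)=1$ form a compact set. Boundedness therefore follows from (L1).

Suppose that $Z_n\to Z$, that $\xi_n\in\Xi(Z_n)$, and that $\xi_n\to\xi$. By Carath\'eodory's theorem, $\xi_n$ is a convex combination of $\dim V+1$ covectors $d\ell_\mu(Z_n)$ with $\mu\in E(Z_n)$. Pass to a subsequence along which the coefficients and the laminations converge. The limiting laminations lie in $E(Z)$, because $L_R$ is continuous. Hence $\xi\in\Xi(Z)$ by (L1).

If $L_R(Z,Y)>1$, then by Theorem \ref{thm:stretch} the elements of $E(Z)$ are transverse measures on a single lamination. A convex combination of them is again in $E(Z)$, and its length function is the same convex combination of their length functions. This proves the last claim.
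\end{proof}

\subsection{Discrete paths}

\begin{lemma}\label{lem:discrete}
Let $N\ge2$ and $\epsilon=N^{-3}$. There are points $Z_0=X,Z_1,\dots,Z_N=Y$ in $\cT(S)$ with the following properties.
\begin{enumerate}
\item $Z_i\in M_\epsilon(Z_{i-1},Z_{i+1})$ for $0<i<N$.
\item $\ell_\gamma(Z_i)\le2\ell_\gamma(X)+\ell_\gamma(Y)$ for all $i$ and all curves $\gamma$.
\item $\ell_\mu(Z_i)\ge\big((1-\tfrac iN)\tfrac1K+\tfrac iN\big)\,\ell_\mu(Y)$ for all $i$ and all $\mu\in\ML(R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0\le i\le N$ put
$$u_i(\gamma)=\Big(1-\frac iN\Big)\ell_\gamma(X)+\frac iN\,\ell_\gamma(Y)+\epsilon\,i(N-i)\,\ell_\gamma(X),\qquad D_i=C(u_i).$$
Each $D_i$ is compact and convex. It is nonempty, since by Theorem \ref{thm:BBFS} it contains the point $(1-\frac iN)X+\frac iNY$ of the reference chart. Its points satisfy (2). We have
$$\frac{u_{i-1}(\gamma)+u_{i+1}(\gamma)}2+\epsilon\,\ell_\gamma(X)=u_i(\gamma),$$
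and consequently
\begin{equation}\label{eq:invariant}
M_\epsilon(A,B)\subset D_i\qquad\text{whenever }A\in D_{i-1}\text{ and }B\in D_{i+1}.
\end{equation}
By Lemma \ref{lem:Xi} there is a closed ball $\Omega\subset V^*$ which contains $\Xi(Z)$ for every $Z\in D_1\cup\dots\cup D_{N-1}$.

Let $D=\prod_{i=1}^{N-1}(D_i\times\Omega)$. Given a point $x=(Z_i,\xi_i)_i$ of $D$, set $Z_0=X\in D_0$ and $Z_N=Y\in D_N$. Let $\Psi(x)$ be the set of all $(Z_i',\xi_i')_i$ such that, for every $i$,
$$Z_i'\text{ is a maximum point of }\xi_i\text{ on }M_\epsilon(Z_{i-1},Z_{i+1}),\qquad\text{and}\qquad\xi_i'\in\Xi(Z_i).$$
The set $\Psi(x)$ is nonempty and convex. It lies in $D$ by \eqref{eq:invariant} and the choice of $\Omega$. The graph of $\Psi$ is closed by Lemmas \ref{lem:closed} and \ref{lem:Xi}. By Kakutani's theorem $\Psi$ has a fixed point $(Z_i,\xi_i)_i$, and this point satisfies (1) and (2).

To prove (3), put
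$$a_i=\min\{1,\ 1/L_R(Z_i,Y)\}.$$
Then $\ell_\mu(Z_i)\ge a_i\,\ell_\mu(Y)$ for all $\mu\in\ML(R)$. Moreover $a_0\ge1/K$ and $a_N=1$. It therefore suffices to show that the sequence $a_i$ is concave, that is,
\begin{equation}\label{eq:concave}
a_i\ge\frac{a_{i-1}+a_{i+1}}2\qquad\text{for }0<i<N.
\end{equation}

This is clear if $a_i=1$. Suppose that $a_i<1$, so that $L_R(Z_i,Y)>1$. By Lemma \ref{lem:Xi} we have $\xi_i=d\ell_\mu(Z_i)$ for some $\mu$ which is extremal for $(Z_i,Y)$. Since $Z_i$ maximizes $\xi_i$ on $M_\epsilon(Z_{i-1},Z_{i+1})$, Lemma \ref{lem:saturate} applies and yields
$$a_i\,\ell_\mu(Y)=\ell_\mu(Z_i)\ \ge\ \frac{\ell_\mu(Z_{i-1})+\ell_\mu(Z_{i+1})}2\ \ge\ \frac{a_{i-1}+a_{i+1}}2\,\ell_\mu(Y).$$
This proves \eqref{eq:concave}.
\end{proof}

\subsection{The limit}

For $N=2^m$ let $Z^N_0,\dots,Z^N_N$ be given by Lemma \ref{lem:discrete}. By (2) all these points lie in one compact set. After passing to a subsequence, the limit
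$$Z(t)=\lim_{N\to\infty}Z^N_{tN}$$
exists for every dyadic rational $t\in[0,1]$. Clearly $Z(0)=X$ and $Z(1)=Y$. Property (3) gives the required lower bound at dyadic times.

Property (1) says that for every curve $\gamma$ the sequence
$$i\ \longmapsto\ \ell_\gamma(Z^N_i)+\epsilon\,i^2\,\ell_\gamma(X)$$
is convex. Since $\epsilon\,i^2\le1/N$, the function $\ell_\gamma\circ Z$ is convex on the dyadic rationals. In particular it has a limit at every $t\in(0,1)$. The values of $Z$ lie in a compact set, and by (L3) a point of $\cT(S)$ is determined by its lengths. It follows that $Z$ extends continuously to $(0,1)$. The extension is convex on $[0,1]$ and satisfies the lower bound.

It remains to check continuity at the endpoints. Convexity gives
$$\ell_\gamma(Z(t))\le(1-t)\,\ell_\gamma(X)+t\,\ell_\gamma(Y).$$
So any accumulation point $W$ of $Z(t)$ as $t\to0$ satisfies $d(X,W)\le0$, and hence $W=X$ by (L3). In the same way $Z(t)\to Y$ as $t\to1$. This proves Proposition \ref{prop:path}. \qed

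\end{document}
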